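\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}
\title{Left $3$-Engel elements and bounded Engel involutions in periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadjievangelou and Traustason proved that a strong left $3$-Engel element has locally nilpotent normal closure. We show that the word ``strong'' can be dropped in periodic locally graded groups, and so in periodic residually finite groups. In these groups the conclusion also holds for every left $n$-Engel involution, whatever the value of $n$. The main step is to find a polynomial identity for the Lie algebra of a group generated by finitely many such involutions. For arbitrary groups we show that it suffices that, for some $j\geq 0$, any $4j+3$ conjugates of the element generate a nilpotent group of class at most $6\cdot 2^{j}-3$.
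\end{abstract}

\section{Introduction}
\subsection{Background}

An element $a$ of a group $G$ is \emph{left $n$-Engel} if $[g,{}_{n}\,a]=1$ for all $g\in G$. It is \emph{bounded left Engel} if this holds for some $n$, and \emph{left Engel} if $n$ is allowed to depend on $g$. We write $HP(G)$ for the Hirsch--Plotkin radical, the largest locally nilpotent normal subgroup of $G$. In a finite group all left Engel elements lie in $HP(G)$, by a theorem of Baer \cite{Baer}. Whether left $3$-Engel elements lie in $HP(G)$ for every group $G$ is a well known open problem.

Abdollahi \cite{Ab} showed that $a$ is left $3$-Engel exactly when any two conjugates of $a$ generate a nilpotent group of class at most $2$, and that $a^{p}\in HP(G)$ if $a$ is moreover a $p$-element. The problem has a positive answer in groups of exponent $60$, by Tracey and Traustason \cite{TT}, and for elements of odd order, by Jabara and Traustason \cite{JT}. Hadjievangelou and Traustason \cite{HT} call a left $3$-Engel element \emph{strong} if any three of its conjugates generate a nilpotent group of class at most $3$. They prove the following.

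{\bf Theorem A} \cite{HT}. {\it Every strong left $3$-Engel element of a group $G$ lies in $HP(G)$.}

The extra hypothesis is a real restriction for involutions, as three of these can generate a sandwich group of class $5$ \cite{TT}. It is pointed out in \cite{HT} that without it the problem is open even for residually finite groups.

\subsection{The main results}

A group is \emph{locally graded} if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient. Residually finite groups are locally graded.

\begin{theo}\label{main}
Let $a\in G$ and suppose that $\langle a\rangle^{G}$ is periodic and locally graded. Then $a\in HP(G)$ in each of the following cases.

(1) The element $a$ is left $3$-Engel.\\
(2) The element $a$ is a bounded left Engel involution.
\end{theo}

No bound on the exponent and no law is assumed. In particular, by (1), every finitely generated periodic locally graded sandwich group, in the sense of \cite{HT}, is nilpotent.

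{\bf Remark}. In (2) one can omit neither ``bounded'' nor ``locally graded''. The Grigorchuk group \cite{Gr} is an infinite residually finite $2$-group generated by three involutions, and these are left Engel. The existence of infinite Burnside groups of exponent $2^{n}$ \cite{Iv,Ly} gives periodic groups with bounded left Engel involutions outside the radical; see \cite[Section 1.1]{HT}.

Let $L_{2}(G)$ be the Lie algebra over $\mathrm{GF}(2)$ associated with the Zassenhaus $2$-filtration of $G$. Theorem \ref{main} will follow from a theorem of Zel'manov and the next result, which needs no periodicity.

\begin{theo}\label{PI}
If $G$ is generated by finitely many bounded left Engel involutions, then $L_{2}(G)$ satisfies a polynomial identity.
\end{theo}

Our last result holds in all groups. Its case $j=0$ contains Theorem A.

\begin{theo}\label{growth}
Let $a\in G$ and $j\geq 0$. If any $4j+3$ conjugates of $a$ generate a nilpotent group of class at most $6\cdot 2^{j}-3$, then $a\in HP(G)$.
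\end{theo}

{\bf Remark}. We do not settle the left $3$-Engel problem for all groups, nor for residually finite groups in which $\langle a\rangle^{G}$ has elements of infinite order. For involutions, periodicity is used only in passing from the polynomial identity to finiteness.

The proof of Theorem \ref{PI} borrows much from Zel'manov \cite{Z1,Z2}: square-zero coefficients, divided powers, the construction of an abelian subalgebra acting nilpotently, a descent in the manner of Kostrikin \cite{Ko}, and the passage to Jordan systems (see also \cite{FGG}). In \cite{Z1,Z2} the whole Lie algebra satisfies an identity from the outset, whereas we only have identities involving a fixed generator. Two devices deal with this. We transfer such an identity to a Jordan system by taking the leading coefficient of a family of conjugates. We also factor out a radical defined by the absence of free subalgebras, which turns a counterexample into another counterexample.

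Theorem \ref{growth} is a short deduction from Theorem A. Commutators of maximal weight are also combined with Theorem A by Ren and Yue \cite{RY}, for groups of finite exponent.

\section{Conjugacy classes generating subgroups of small class}

{\bf Proof of Theorem \ref{growth}}\ \ Let $X=a^{G}$ and $H=\langle X\rangle$. The elements of $X$ are left Engel, since $[g,a]$ lies in the nilpotent group $\langle a^{g},a\rangle$. By a theorem of Plotkin \cite[Theorem 7.34]{Ro}, if the upper Hirsch--Plotkin series of $H$ reaches $H$, then all left Engel elements of $H$ lie in $HP(H)$, and we are done. Otherwise we factor out the last term of this series. We may thus assume that $H\neq 1$ and $HP(H)=1$, so that also $Z(H)=1$.

For $k\leq 4j+3$ let $c(k)$ be the largest class of a subgroup generated by $k$ elements of $X$.

\underline{Step 1}. We have $c(3)\geq 4$.

Otherwise $\gamma_{3}(\langle x,y\rangle)$ commutes with $z$ for all $x,y,z\in X$, and is therefore trivial. The elements of $X$ are then strong left $3$-Engel, contrary to Theorem A.

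\underline{Step 2}. We have $c(k+4)\geq 2c(k)+2$ for $3\leq k\leq 4j-1$.

Put $n=c(k)$ and suppose that $c(k+4)\leq 2n+1$. Choose a non-trivial left normed commutator $w$ of weight $n$ in $x_{1},\ldots,x_{k}\in X$. It has the form $[g,x]=(x^{g})^{-1}x$ with $x\in X$. Hence any two conjugates $w',w''$ of $w$ satisfy $w'\in\langle y_{1},y_{2}\rangle$ and $w''\in\langle y_{3},y_{4}\rangle$ for some $y_{i}\in X$.

The element $[w',w,w]$ lies in $\gamma_{2n+1}(\langle x_{1},\ldots,x_{k},y_{1},y_{2}\rangle)$. It thus commutes with every element of $X$ and is trivial. By symmetry $\langle w,w'\rangle$ has class at most $2$. A commutator of weight $4$ in $w,w',w''$ has a repeated entry, and by symmetry we may take this to be $w$. The commutator then lies in
$$\gamma_{2n+2}(\langle x_{1},\ldots,x_{k},y_{1},\ldots,y_{4}\rangle)=1.$$
So $w$ is strong left $3$-Engel, again contrary to Theorem A.

The two steps give $c(4j+3)+2\geq 6\cdot 2^{j}$, which contradicts the hypothesis. $\Box$

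\section{Nil Jordan algebras}

From now on $F$ is the algebraic closure of $\mathrm{GF}(2)$. We recall what we need about quadratic Jordan systems over $F$ from \cite{DM,Lo}. Jordan operators are written on the left.

A \emph{Jordan triple system} is a vector space $T$ with a quadratic map $x\mapsto P_{x}\in\mathrm{End}(T)$ such that, with $\{x,y,z\}=P_{x,z}y=(P_{x+z}-P_{x}-P_{z})y$,
\begin{align}
\{x,y,P_{x}z\}&=P_{x}\{y,x,z\},\tag{J1}\\
\{P_{x}y,y,z\}&=\{x,P_{y}x,z\},\tag{J2}\\
P_{P_{x}y}&=P_{x}P_{y}P_{x}.\tag{J3}
\end{align}
It is \emph{nondegenerate} if $P_{x}=0$ implies $x=0$. Every Jordan algebra is a Jordan triple system. Conversely, for $t\in T$, the squares $x^{2}=P_{x}t$ and the quadratic operators $P_{x}P_{t}$ make $T$ a Jordan algebra, the \emph{homotope} at $t$. If $T$ is nondegenerate, then $\{x:P_{t}x=0\}$ is an ideal of the homotope, and the quotient $T_{t}$, the \emph{local algebra} at $t$, is nondegenerate.

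We also use Macdonald's principle \cite{LM}: an operator identity in two variables holds in all Jordan algebras if it holds in associative algebras, where $P_{x}y=xyx$.

The next lemma is known from Zel'manov's work. We include a direct proof.

\begin{lemm}\label{nil}
A nondegenerate Jordan algebra $J$ over $F$ satisfying $x^{2^{n}}=0$ is zero.
\end{lemm}
{\bf Proof}\ \ We use induction on $n$, the case $n=0$ being trivial. Suppose $J\neq 0$ and choose $z\neq 0$ with $z^{2}=0$. Then $P_{z}^{2}=0$, so $P_{z^{3}}=0$ and $z^{3}=0$.

Write $D_{x}s=x\circ s=(x+s)^{2}-x^{2}-s^{2}$ and $D_{x,y}s=\{x,y,s\}$. For $x\in J$ and $y=P_{z}x$, Macdonald's principle gives
\begin{align*}
P_{z\circ x}+P_{x,y}&=P_{x}P_{z}+P_{z}P_{x}+D_{z}P_{x}D_{z}, & P_{z}D_{z}&=P_{z,z^{2}},\\
P_{z}P_{x,y}&=D_{z,x}D_{z,y}-D_{y^{2}}, & D_{z,y}&=D_{z^{2},z\circ x}-D_{z^{3},x},
\end{align*}
and $y^{2}=P_{z}P_{x}z^{2}=0$. Multiplying the first identity on the left by $P_{z}$ and using the others, we obtain
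\begin{equation}\label{key}
P_{z}P_{x}P_{z}=P_{z}P_{z\circ x}.
\end{equation}

Let $m=2^{n-1}$. As $(z+\lambda x)^{2}=\lambda(z\circ x+\lambda x^{2})$, we have $(z\circ x+\lambda x^{2})^{m}=0$ for all non-zero $\lambda\in F$. Hence $(z\circ x)^{m}=0$. If $p$ is the $m$th power of $x$ in the homotope at $z$, then (\ref{key}) gives
$$P_{P_{z}p}=P_{z}P_{p}P_{z}=P_{z}(P_{x}P_{z})^{m}=P_{z}P_{z\circ x}^{m}=0.$$
So $P_{z}p=0$, and $J_{z}$ satisfies $x^{m}=0$. By induction $J_{z}=0$. This says that $P_{z}=0$, a contradiction. $\Box$

\section{Lie algebras with derivations of square zero}

Operators on Lie algebras are written on the right. For elements $u,v,x,y,z$ the capitals $U,V,X,Y,Z$ denote their adjoint operators, so that $yX=[y,x]$. We fix a positive integer $r$ and a power $q$ of $2$.

{\bf Definition}. A Lie algebra $L$ over $F$ with derivations $A_{1},\ldots,A_{r}$ is \emph{admissible} if $L=LA_{1}+\cdots+LA_{r}$ and each $A=A_{i}$ satisfies $A^{2}=0$ and
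\begin{equation}\label{engel}
\sum_{\sigma\in S_{q}}\ad(x_{\sigma(1)}A)\cdots\ad(x_{\sigma(q)}A)=0\qquad(x_{1},\ldots,x_{q}\in L).
\end{equation}

\begin{theo}\label{lie}
Every admissible Lie algebra satisfies a non-zero multilinear Lie identity not involving the $A_{i}$.
\end{theo}

Throughout the section $L$ is admissible.

\subsection{Arrays and divided powers}

Take commuting symbols $e_{1},e_{2},\ldots$ with $e_{i}^{2}=0$, and put $e_{\pi}=\prod_{i\in\pi}e_{i}$ for each finite set $\pi$. For $n\geq 1$ let $W_{n}$ consist of all formal sums $\sum_{|\pi|=n}x_{\pi}e_{\pi}$ with $x_{\pi}\in L$. Infinite sums are allowed. We obtain Lie algebras
$$W^{\circ}=\bigoplus_{n\geq 1}W_{n}\ \subseteq\ W=\prod_{n\geq 1}W_{n},$$
on which the $A_{i}$ act coefficientwise. They satisfy all multilinear identities of $L$, including those involving the $A_{i}$. Let $W^{+}$ be the semidirect product of $W$ with the Lie algebra generated by the $A_{i}$. We write $a_{i}$ for $A_{i}$ regarded as an element of $W^{+}$.

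A \emph{piece} is an element of $W$ all of whose monomials share some factor $e_{i}$. A Lie product in which the same piece occurs twice is zero. An \emph{array} is a totally ordered family $(x_{\alpha})$ of pieces such that each $e_{\pi}$ occurs in only finitely many members. It has a sum $x=\sum x_{\alpha}$, and every element of $W$ is the sum of the array of its monomials. In particular (\ref{engel}) gives
\begin{equation}\label{cone}
\ad([x,a_{i}])^{q}=0\ \mbox{ on }W\qquad(x\in W).
\end{equation}

The \emph{divided powers} of an array are the operators
$$X^{(n)}=\sum_{\alpha_{1}<\cdots<\alpha_{n}}X_{\alpha_{1}}\cdots X_{\alpha_{n}}$$
on $W^{+}$, with $X^{(0)}=1$. These operators and the $A_{i}$ send arrays to arrays and respect their sums.

\begin{lemm}\label{arrays}
(1) For every array, $[y,z]X^{(n)}=\sum_{i+j=n}[yX^{(i)},zX^{(j)}]$. For $\lambda\in F$ the map $\phi_{\lambda}=\sum\lambda^{n}X^{(n)}$ is an automorphism of $W^{+}$ and of $W$.

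(2) If the members of the array commute, then $X^{(i)}X^{(j)}=\binom{i+j}{i}X^{(i+j)}$ and $\ad(yX^{(n)})=\sum_{i+j=n}X^{(i)}YX^{(j)}$.

(3) The second divided powers of two arrays with the same sum differ by $\ad(l)$ for some $l\in W$.
\end{lemm}
{\bf Proof}\ \ The map $\phi_{\lambda}$ is the ordered product of the automorphisms $1+\lambda X_{\alpha}$, each of which is its own inverse. Only finitely many factors affect a given monomial. This gives (1). In the commuting case $\phi_{\lambda}^{-1}=\phi_{\lambda}$, so $\ad(y\phi_{\lambda})=\phi_{\lambda}Y\phi_{\lambda}$. This gives the second formula in (2), and the first follows by counting.

For (3), split each $x_{\alpha}$ into its monomials $x_{\alpha,\pi}$. Order these first by $\alpha$ and then by a fixed total order on the sets $\pi$. This does not alter $X^{(2)}$. Ordering them first by $\pi$ instead alters $X^{(2)}$ by the adjoint of the sum of the brackets of the inverted pairs. Merging the members with the same $\pi$ has no effect, and leaves an array that depends only on $x$. $\Box$

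\subsection{A radical}

Call a Lie algebra \emph{small} if any two of its elements satisfy some non-zero Lie polynomial. Locally nilpotent algebras and algebras with a polynomial identity are small. Smallness passes to subalgebras, quotients and directed unions. It also passes to extensions, because a non-zero ideal of a free Lie algebra of rank $2$ is free of rank at least $2$ by the Shirshov--Witt theorem.

So $W^{\circ}$ has a largest small graded ideal $N^{\circ}=\bigoplus N_{n}$, and $W^{\circ}/N^{\circ}$ has no non-zero small graded ideal. Put $N=\prod N_{n}$. This is an ideal of $W$.

An element $u$ of a Lie algebra is a \emph{sandwich} if $U^{2}=0$ and $UXU=0$ for all $x$. By the theorem of Kostrikin and Zel'manov \cite{KZ}, a Lie algebra generated by sandwiches is locally nilpotent.

\begin{lemm}\label{rad}
(1) The ideal $N$ is invariant under the $A_{i}$ and under the second divided power of every array.

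(2) The algebra $W/N$ has no non-zero sandwich.

(3) If $L$ satisfies no polynomial identity, then $W^{\circ}/N^{\circ}$ is admissible and satisfies no polynomial identity.
\end{lemm}
{\bf Proof}\ \ (1) The space $N^{\circ}+N^{\circ}A_{i}$ is a graded ideal, and by (\ref{cone}) it is $q$-Engel modulo $N^{\circ}$. It therefore equals $N^{\circ}$.

Next take $y\in W_{m}$ with the array of its monomials. We show by induction on $n$ that $N^{\circ}Y^{(n)}\subseteq N^{\circ}$. For $x\in N^{\circ}$ and $z\in W^{\circ}$, the induction hypothesis gives $[x,z]Y^{(n)}\equiv[xY^{(n)},z]$ modulo $N^{\circ}$. So $N^{\circ}+N^{\circ}Y^{(n)}$ is a graded ideal.

Let $x,x'\in N^{\circ}$ satisfy a non-zero Lie polynomial $f$, and let $f_{d}$, of degree $d$, be its lowest homogeneous part. Apply $\phi_{\lambda}$, with $\lambda$ an indeterminate, to $f(x,x')=0$. Modulo $N^{\circ}$, the coefficient of $\lambda^{nd}$ is $f_{d}(xY^{(n)},x'Y^{(n)})$. Our ideal is thus small modulo $N^{\circ}$, which completes the induction.

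Finally, take any array with sum $y=\sum y_{m}$, where $y_{m}\in W_{m}$. By Lemma \ref{arrays}(3), its second divided power differs by an inner derivation from $\sum_{m}Y_{m}^{(2)}+\sum_{m<n}Y_{m}Y_{n}$. Hence it preserves $N$.

(2) Let $S$ be the subalgebra of $W/N$ generated by all sandwiches. It is locally nilpotent. The lowest homogeneous components of its elements therefore span a locally nilpotent graded subalgebra $S^{\circ}$ of $W^{\circ}/N^{\circ}$.

For $y\in W_{m}$, the proof of (1) shows that $\phi=\sum Y^{(n)}$ induces an automorphism of $W/N$, and this must preserve $S$. If $s\in S$ has lowest component $s_{0}$, then $[s_{0},y]$ is either zero or the lowest component of $s\phi-s$. So $S^{\circ}$ is a small graded ideal, and $S=0$.

(3) Admissibility follows from (1). For the rest it suffices to show that $W^{\circ}$ is not small.

There are countably many non-zero Lie polynomials $f$ in two variables over $F$. For each $f$ choose a non-zero component, of bidegree $(d,d')$ say. Its full linearisation is a non-zero polynomial, as one sees in the free associative algebra. So the linearisation has a non-zero value at some $x_{1},\ldots,x_{d},y_{1},\ldots,y_{d'}\in L$. Multiply these elements by distinct symbols $e_{i}$, using disjoint index sets $\pi(f)$ for different $f$. Let $x\in W_{1}$ be the sum, over all $f$, of the monomials coming from the $x_{i}$, and define $y$ likewise. Then the coefficient of $e_{\pi(f)}$ in $f(x,y)$ is non-zero for every $f$. $\Box$

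\subsection{Jordan arrays}

Let $B$ be $W$ or $W^{+}$. An array $(u_{\alpha})$ is \emph{Jordan on $B$} if its members commute and all products $U_{\alpha}U_{\beta}U_{\gamma}$ vanish on $B$.

\begin{lemm}\label{jord}
Let $(u_{\alpha})$ be Jordan on $B$, with sum $u$, and put $Q=U^{(2)}$. For $x,y\in W$ the following hold, the operators being taken on $B$.

(1) $U^{2}=UQ=QU=Q^{2}=0$, $QXQ=0$ and $[xQ,yQ]=0$.

(2) $[x,y]Q=[xQ,y]+[xU,yU]+[x,yQ]$.

(3) $\ad(xQ)\ad(yQ)=QXYQ$, and any product of three operators from $\ad(WQ)$ is zero. Thus, for any array $(x_{\alpha})$, the array $(x_{\alpha}Q)$ is Jordan on $B$ with second divided power $QX^{(2)}Q$.

(4) If $WQ\subseteq N$, then $u\in N$.
\end{lemm}
{\bf Proof}\ \ We have $U^{(n)}=0$ for $n\geq 3$. So Lemma \ref{arrays} gives (1) and (2), as well as
$$\ad(xQ)=XQ+UXU+QX,\qquad UXQ=QXU.$$
It follows that
$$\ad(xQ)\ad(yQ)=QXYQ+UXUYQ+QXUYU.$$
The last two terms both equal $UXQYU$ and cancel. Since $Q\ad(zQ)=0$ for $z\in W$, we have (3).

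If $WQ\subseteq N$, then $xUYU=[xU,yU]\in N$ by (2). So $u$ is a sandwich modulo $N$, and (4) follows from Lemma \ref{rad}(2). $\Box$

\begin{prop}\label{inN}
The sum $u$ of an array that is Jordan on $W^{+}$ lies in $N$.
\end{prop}
{\bf Proof}\ \ Let $Q=U^{(2)}$. For $x,y,z\in W$ put
$$P_{x}y=yQX^{(2)},\qquad\{x,y,z\}=yQXZ,\qquad\Theta_{x}=QX^{(2)}Q.$$
By Lemmas \ref{arrays}(3) and \ref{jord}(1), the operator $\Theta_{x}$ does not depend on the array chosen for $x$. The same is true of $P_{x}y$ modulo $\ker Q$, the kernel of $Q$ on $W$. We have $(P_{x}y)Q=y\Theta_{x}$, and concatenating arrays gives
\begin{equation}\label{polar}
\Theta_{x+z}=\Theta_{x}+\Theta_{z}+QXZQ=\Theta_{x}+\Theta_{z}+\ad(xQ)\ad(zQ).
\end{equation}
So, modulo $\ker Q$, the map $x\mapsto P_{x}$ is quadratic with linearisation $\{x,y,z\}$. Applying Lemma \ref{jord}(3) to the Jordan array $(x_{\alpha}Q)$ gives
\begin{equation}\label{fund}
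\Theta_{P_{x}y}=\Theta_{x}Y^{(2)}\Theta_{x}=QX^{(2)}\Theta_{y}X^{(2)}Q.
\end{equation}
We write $\equiv$ for equality of elements of $W/N$ or of operators on $W/N$, and put
$$K=\{x\in W:\Theta_{x}\equiv 0\}.$$

\underline{Step 1}. The set $K$ is a subspace containing $\ker Q$, we have $KQ\subseteq N$, and $P$ induces an operation on $T=W/K$.

Lemma \ref{jord}(4), applied to $(x_{\alpha}Q)$, gives $KQ\subseteq N$. By (\ref{polar}) we then have $\Theta_{x+z}\equiv\Theta_{z}$ for $x\in K$. So $K$ is a subspace.

If $xQ=0$, then $\Theta_{x}$ is the second divided power of an array with sum zero. So $\Theta_{x}=\ad(l)$ for some $l\in W$. By Lemma \ref{jord}(1), $l$ is a sandwich of $W$. Hence $l\in N$ and $x\in K$.

If $y\in K$, then $P_{x}y\in K$ by (\ref{fund}). Now let $x\in K$, and put $s=P_{x+z}y$ and $s'=P_{z}y$. From $\Theta_{x+z}\equiv\Theta_{z}$ we get $sQ\equiv s'Q$ and, by (\ref{fund}), $\Theta_{s}\equiv\Theta_{s'}$. Then (\ref{polar}) gives $\Theta_{s+s'}\equiv\ad(sQ)^{2}=0$. So $s+s'\in K$, as required.

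\underline{Step 2}. $T$ is a nondegenerate Jordan triple system.

As $\ker Q\subseteq K$, it suffices to check (J1)--(J3) after applying $Q$. For (J3) this is (\ref{fund}). Put $v=xQ$ and $\Theta=\Theta_{x}$. Lemma \ref{jord}, for the array $(x_{\alpha}Q)$, gives
$$(P_{x}\{y,x,z\})Q=[yV,z]\Theta=[yV,z\Theta]=\{x,y,P_{x}z\}Q,$$
which is (J1). The two sides of (J2) become $[[y,y\Theta],zQ]$ and $[[vY^{(2)},v],zQ]$. Now
$$[y,y\Theta]=\sum_{\alpha<\beta}\bigl([y_{\alpha},y_{\beta}]\Theta+[y_{\alpha}V,y_{\beta}V]\bigr),\qquad
[vY^{(2)},v]=\sum_{\alpha<\beta}[y_{\alpha}V,y_{\beta}V].$$
The difference lies in $WQ$ and so commutes with $zQ$. This proves (J2).

If $P_{x}W\subseteq K$, then $W\Theta_{x}\subseteq KQ\subseteq N$, and so $x\in K$. Thus $T$ is nondegenerate.

Call $c\in W^{+}$ \emph{good} if $\ad([x,c])^{q}=0$ on $W$ for all $x\in W$.

\underline{Step 3}. If $t\in W$ and $v=tQ$ is good, then $v\in N$.

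In the homotope of $T$ at $t$, the square of $x=\sum x_{\alpha}$ is represented by
$$vX^{(2)}=\sum_{\alpha<\beta}[x_{\alpha}V,x_{\beta}].$$
Fix a total order on the finite sets of indices. For sets $S$ whose size is a power of $2$, define pieces $m_{S}$ by $m_{\{\alpha\}}=x_{\alpha}$ and
$$m_{S}=\sum[m_{S'}V,m_{S''}],$$
where the sum is over the partitions of $S$ into halves $S'<S''$. By induction on $j$, the sum of the $m_{S}$ with $|S|=2^{j}$ represents $x^{2^{j}}$.

As $V^{2}=0$, we have $m_{S}V=\sum[m_{S'}V,m_{S''}V]$. By induction, $\ad(m_{S}V)$ is therefore the sum of the products of the $\ad(x_{\alpha}V)$, $\alpha\in S$, taken in all possible orders. For $|S|=q$ this is $\ad(\sum_{\alpha\in S}x_{\alpha}V)^{q}$, which is zero on $W$. Hence $m_{S}=0$ for $|S|=2q$, and the homotope satisfies $x^{2q}=0$.

By Lemma \ref{nil} we get $T_{t}=0$, that is, $P_{t}T=0$. So $t\in K$ and $v\in N$.

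\underline{Step 4}. We have $u\in N$.

Let $c$ be good and $x\in W$. Applying the automorphisms $\phi_{\mu}$ of the array $(x_{\alpha}Q)$, we see that
$$c+\mu[c,xQ]+\mu^{2}c\Theta_{x}$$
is good for all $\mu\in F$. Taking the coefficient of $\mu^{2q}$ in the defining identity shows that $c\Theta_{x}$ is good. It equals $tQ$, where $t=cQX^{(2)}\in W$. So $c\Theta_{x}\in N$ by Step 3.

Now take $y\in W_{m}$ with the array of its monomials. By (\ref{cone}), the element $c=\sum\lambda^{n}a_{i}Y^{(n)}$ is good for every $\lambda\in F$. Each homogeneous component of $c\Theta_{x}$ is a polynomial in $\lambda$, and taking linear terms gives $yA_{i}\Theta_{x}\in N$. As $W_{m}=\sum_{i}W_{m}A_{i}$ for all $m$, it follows that $\Theta_{x}\equiv 0$. Thus $K=W$ and $WQ\subseteq N$. Lemma \ref{jord}(4) finishes the proof. $\Box$

\subsection{Constructing Jordan arrays}

We define \emph{terms} recursively. Each $A_{i}$ is a term, and a product of terms is a term. If $\Omega$ is a term and $(y_{\alpha})$ is a new variable ranging over arrays, then each positive divided power of the array $(y_{\alpha}\Omega)$ is a term. Once values are given to its variables, a term becomes an operator on $W$. The term is \emph{non-zero} if this operator is non-zero for some values.

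\begin{prop}\label{term}
If $L\neq 0$, there is a non-zero term $\Omega$ such that, for all values of its variables, $W\Omega$ is abelian and any product of three operators from $\ad(W\Omega)$ vanishes on $W^{+}$.
\end{prop}
{\bf Proof}\ \ All conditions on terms below are meant to hold for all values of the variables.

\underline{Step 1}. For some non-zero term $\Omega$ and some $d$, the space $W\Omega$ is abelian and $\ad(W\Omega)^{d+1}=0$ on $W$.

Consider the following conditions on a non-zero term $\Omega$ and a power $m$ of $2$, where $M=W\Omega$.

(a) $[x\Omega,y\Omega]=[x\Omega,y]\Omega$ for all $x,y\in W$. In particular $M$ is a subalgebra.\\
(b) $X^{m}=0$ on $M$ for all $x\in M$.\\
(c) $W$ has a series of $M$-submodules, of length independent of the variables, whose factors are trivial modules or isomorphic to $M$.

Any non-zero $A_{i}$ satisfies these with $m=q$, using the series $W\supseteq\ker A_{i}\supseteq WA_{i}\supseteq 0$. Choose $\Omega$ with $m$ as small as possible, and suppose that $m>1$.

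Let $y$ be a new variable and put $D=\ad(y\Omega)^{m/2}$. Then $\Omega D$ is a non-zero term by minimality, and $D^{2}=0$ on $M$. By (a),
$$\ad(y\Omega)^{2}=\ad\Bigl(\sum_{\alpha<\beta}[y_{\alpha}\Omega,y_{\beta}]\Omega\Bigr).$$
By repeated squaring, $D\in\ad(M)$.

The term $\Omega D$ satisfies (a), because
$$[x\Omega D,y\Omega D]=[x\Omega D,y\Omega]D=[x\Omega D,y]\Omega D.$$
It satisfies (c), because each factor $M$ can be refined to $M\supseteq M\cap\ker D\supseteq MD\supseteq 0$. For $x\in M$ we have $(D+\lambda X)^{m}=0$ on $M$. Multiplying on the left by $D$ and taking the coefficient of $\lambda^{m/2}$, we obtain
$$D\ad(xD)^{m/2}=D(XD)^{m/2}=0\quad\mbox{on }M.$$
So $\Omega D$ satisfies (b) with $m/2$, a contradiction. Hence $m=1$ and $M$ is abelian. By (c) it acts nilpotently on $W$, with a uniform bound.

\underline{Step 2}. In Step 1 we can take $d\leq 2$.

Choose $\Omega$ with $d$ as small as possible, and suppose that $d\geq 3$. Write $U_{i}$ for the $i$th divided power of $(y_{\alpha}\Omega)$, acting on $W$. Thus $U_{i}=0$ for $i>d$. By minimality some product $\ad(y_{1}\Omega)\cdots\ad(y_{d}\Omega)$ is non-zero, and we may take the $y_{i}$ to be pieces. So $U_{d}$ is a non-zero term. The space $WU_{d}$ is abelian by Lemma \ref{arrays}(1) with $n=2d$.

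Let $0\leq s<d/2$ and $x\in W$. For $0\leq e\leq s$ we have $2d-s-e>d$, so Lemma \ref{arrays}(2) gives
$$0=U_{e}\ad(xU_{2d-s-e})=\sum_{i=d-s}^{d}\binom{i}{e}U_{i}XU_{2d-s-i}.$$
The coefficient matrix of these $s+1$ equations has determinant $1$. Hence
\begin{equation}\label{defect}
U_{d-i}XU_{d-j}=0\qquad(i,j\geq 0,\ i+j<d/2).
\end{equation}

Expand $\ad(x_{1}U_{d})\cdots\ad(x_{d}U_{d})$ by Lemma \ref{arrays}(2). Each summand is a multiple of
$$U_{d-i_{0}}X_{1}U_{d-i_{1}}\cdots X_{d}U_{d-i_{d}},\qquad i_{k}\geq 0,\quad i_{0}+\cdots+i_{d}=d.$$
By (\ref{defect}) it vanishes unless $i_{k}+i_{k+1}\geq d/2$ for all $k$. This is impossible for $d=3$ and for $d\geq 5$. For $d=4$ it forces $(i_{0},\ldots,i_{4})=(0,2,0,2,0)$. The summand is then
$$(U_{4}X_{1})(U_{2}X_{2}U_{2})(U_{2}X_{3}U_{2})(X_{4}U_{4}),$$
which is zero as $U_{2}^{2}=6U_{4}=0$. So $\ad(WU_{d})^{d}=0$ on $W$, contrary to minimality.

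\underline{Step 3}. We pass from $W$ to $W^{+}$.

If $d\leq 1$, then $\Omega$ is as required, since $[W^{+},W]\subseteq W$. If the least $d$ is $2$, we use the non-zero term $Q=U_{2}$ instead. By Lemma \ref{jord}, the space $WQ$ is abelian and triple products from $\ad(WQ)$ vanish on $W$.

Let $c\in W^{+}$. The fourth divided power of $(y_{\alpha}\Omega)$ kills $c$. So Lemma \ref{arrays}(2) gives $Q\ad(c)Q=0$ on $W$. For $x,y,z\in W$ we conclude that
$$c\ad(xQ)\ad(yQ)\ad(zQ)=xQ\ad(c)QYZQ=0.\quad\Box$$

{\bf Proof of Theorem \ref{lie}}\ \ Suppose that there are counterexamples. Associate with each of them its set of multilinear identities in the bracket and the $A_{i}$. An ultraproduct of counterexamples is a counterexample, so every chain of such sets has an upper bound. By Zorn's lemma we may choose a counterexample $L$ whose set is maximal.

By Lemma \ref{rad}(3), $W^{\circ}/N^{\circ}$ is again a counterexample, and it satisfies the multilinear identities of $L$. So the two algebras have the same multilinear identities.

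Let $\Omega$ be as in Proposition \ref{term}. For every array $(x_{\alpha})$, the array $(x_{\alpha}\Omega)$ is Jordan on $W^{+}$. By Proposition \ref{inN}, we have $W\Omega\subseteq N$ for all values of the variables of $\Omega$.

A term is homogeneous in each of its variables, and products with a repeated piece vanish. Expanding $\Omega$ and collecting the summands that involve the same pieces, we thus find a multilinear polynomial $f$ in the bracket and the $A_{i}$ such that
$$x\Omega=\sum f(x;\,y_{\alpha_{1}},\ldots,y_{\alpha_{k}};\,z_{\beta_{1}},\ldots,z_{\beta_{l}};\,\ldots).$$
Here $(y_{\alpha}),(z_{\beta}),\ldots$ are the variables, and the sum is over all strictly increasing tuples of indices.

Given $v_{1},\ldots,v_{k}\in W$, let $(y_{\alpha})$ be the concatenation of arrays for $\lambda_{1}v_{1},\ldots,\lambda_{k}v_{k}$. Taking the coefficient of $\lambda_{1}\cdots\lambda_{k}$ puts $v_{1},\ldots,v_{k}$ in the corresponding places of $f$. Doing this for each variable shows that all values of $f$ on $W$ lie in $N$.

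So $f$ is an identity of $W^{\circ}/N^{\circ}$, hence of $L$, and hence of $W$. But then the term $\Omega$ is zero, a contradiction. $\Box$

\section{Groups generated by bounded Engel involutions}

{\bf Proof of Theorem \ref{PI}}\ \ Let $G=\langle b_{1},\ldots,b_{r}\rangle$, where the $b_{i}$ are bounded left Engel involutions. An involution $b$ inverts $[g,b]$, so $[g,{}_{n+1}\,b]=[g,b]^{(-2)^{n}}$. Hence there is a power $q$ of $2$ such that $[g,b_{i}]^{q}=1$ for all $g$ and $i$.

Let $\omega$ be the augmentation ideal of $\mathrm{GF}(2)G$ and let $R=\bigoplus\omega^{n}/\omega^{n+1}$. Then $L_{2}(G)$ is a Lie subalgebra of $R$. Let $L=\bigoplus L_{n}$ be the Lie subalgebra generated by the elements $a_{i}=b_{i}-1+\omega^{2}$. Every element of $L_{n}$ is represented by $g-1$ for some $g\in\gamma_{n}(G)$.

By Lazard's formula for the Zassenhaus filtration \cite[Chapter 11]{DDMS}, $L_{2}(G)$ is spanned by the powers $x^{2^{j}}$ with $x\in L$ homogeneous. Its derived algebra therefore lies in $L$, and it suffices to find an identity for $L$.

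Put $A_{i}=\ad(a_{i})$. Then $A_{i}^{2}=0$ and $L_{n+1}=\sum_{i}L_{n}A_{i}$. We check (\ref{engel}). In the ring of power series in non-commuting variables $\eta,\xi_{1},\ldots,\xi_{q}$, consider
$$h=[(1+\xi_{1})\cdots(1+\xi_{q}),\,1+\eta]-1,$$
where the bracket is the group commutator. Every monomial of $h$ contains $\eta$ and some $\xi_{k}$, and the part of degree $2$ is $\sum_{k}(\xi_{k}\eta-\eta\xi_{k})$.

Sum the series $h^{q}$ over all ways of setting some of the $\xi_{k}$ equal to zero. This leaves just the monomials containing every $\xi_{k}$. The result is
$$\sum_{\sigma\in S_{q}}\ \prod_{k=1}^{q}(\xi_{\sigma(k)}\eta-\eta\xi_{\sigma(k)})$$
plus monomials of larger degree, each containing every $\xi_{k}$ and at least $q$ copies of $\eta$. It vanishes modulo every power of $\omega$ when we substitute $\eta=b_{i}-1$ and $\xi_{k}=g_{k}-1$ with $g_{k}\in\gamma_{n_{k}}(G)$. In degree $q+\sum n_{k}$ this gives
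$$\sum_{\sigma\in S_{q}}(x_{\sigma(1)}A_{i})\cdots(x_{\sigma(q)}A_{i})=0\quad\mbox{in }R$$
for all homogeneous $x_{k}\in L$, and so for all $x_{k}\in L$. Equivalently, $y=\sum_{k}(x_{k}A_{i})e_{k}$ satisfies $y^{q}=0$. Then $\ad(y)^{q}=\ad(y^{q})=0$, which is (\ref{engel}).

Put $L^{n}=\bigoplus_{m\geq n}L_{m}\otimes F$. Consider the Lie algebra of sequences $(x_{k})$ such that $x_{k}\in L^{n_{k}}$ for some $n_{k}\to\infty$, modulo the finitely supported sequences. Since $L^{n+1}=\sum_{i}L^{n}A_{i}$, this algebra is admissible. By Theorem \ref{lie} it satisfies a non-zero multilinear identity $f$.

Then $f$ holds in some $L^{n}$, as otherwise we could form sequences from elements on which it fails. Substituting commutators of weight $n$ in distinct variables into $f$ gives an identity of $L\otimes F$, and hence one of $L$. $\Box$

We can now apply the following theorem of Zel'manov.

{\bf Theorem B} \cite[Theorem 1.2]{Z2}. {\it A finitely generated periodic residually-$p$ group $G$ is finite if $L_{p}(G)$ satisfies a polynomial identity.}

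{\bf Proof of Theorem \ref{main}}\ \ We begin with (2). Let $H$ be generated by finitely many conjugates of $a$, and let $H_{0}$ be the intersection of its normal subgroups of finite index. By Baer's theorem every finite quotient of $H$ is nilpotent. Being generated by involutions, it is a $2$-group. So $H/H_{0}$ is residually-$2$, and it is finite by Theorems \ref{PI} and B.

Then $H_{0}$ is finitely generated and has no proper subgroup of finite index. As $H$ is locally graded, $H_{0}=1$. Hence $H$ is a finite $2$-group, and $\langle a\rangle^{G}$ is locally nilpotent.

For (1), put $H=\langle a\rangle^{G}$ and $M=H\cap HP(G)$. Powers of $a$ are left $3$-Engel by Abdollahi's characterisation. The odd part of $a$ lies in $M$ by \cite{JT}, and the square of its $2$-part lies in $M$ by \cite{Ab}. Thus $a^{2}\in M$.

The quotient of a locally graded group by a locally nilpotent normal subgroup is locally graded \cite{LMS}. So (2), applied in $G/M$, shows that $H/M$ is locally finite. The periodic locally nilpotent group $M$ is also locally finite, and therefore so is $H$. By Baer's theorem, any finitely many conjugates of $a$ generate a nilpotent group. Hence $a\in HP(G)$. $\Box$

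\begin{thebibliography}{99}
\bibitem{Ab} A. Abdollahi, Left $3$-Engel elements in groups, {\it J. Pure Appl. Algebra} 188 (2004), 1--6.
\bibitem{Baer} R. Baer, Engelsche Elemente Noetherscher Gruppen, {\it Math. Ann.} 133 (1957), 256--270.
\bibitem{DM} A. D'Amour and K. McCrimmon, The local algebras of Jordan systems, {\it J. Algebra} 177 (1995), 199--239.
\bibitem{DDMS} J. D. Dixon, M. du Sautoy, A. Mann and D. Segal, {\it Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{FGG} A. Fern\'andez L\'opez, E. Garc\'{\i}a and M. G\'omez Lozano, The Jordan algebras of a Lie algebra, {\it J. Algebra} 308 (2007), 164--177.
\bibitem{Gr} R. I. Grigorchuk, On Burnside's problem on periodic groups, {\it Funct. Anal. Appl.} 14 (1980), 41--43.
\bibitem{HT} A. Hadjievangelou and G. Traustason, Sandwich groups and (strong) left $3$-Engel elements in groups, arXiv:2303.16693.
\bibitem{Iv} S. V. Ivanov, The free Burnside groups of sufficiently large exponents, {\it Internat. J. Algebra Comput.} 4 (1994), 1--308.
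\bibitem{JT} E. Jabara and G. Traustason, Left $3$-Engel elements of odd order in groups, {\it Proc. Amer. Math. Soc.} 147 (2019), 1921--1927.
\bibitem{Ko} A. I. Kostrikin, {\it Around Burnside}, Springer, 1990.
\bibitem{KZ} A. I. Kostrikin and E. I. Zel'manov, A theorem on sandwich algebras, {\it Trudy Mat. Inst. Steklov.} 183 (1990), 106--111.
\bibitem{LM} R. E. Lewand and K. McCrimmon, Macdonald's theorem for quadratic Jordan algebras, {\it Pacific J. Math.} 35 (1970), 681--706.
\bibitem{LMS} P. Longobardi, M. Maj and H. Smith, A note on locally graded groups, {\it Rend. Sem. Mat. Univ. Padova} 94 (1995), 275--277.
\bibitem{Lo} O. Loos, {\it Jordan pairs}, Lecture Notes in Mathematics 460, Springer, 1975.
\bibitem{Ly} I. G. Lysenok, Infinite Burnside groups of even exponent, {\it Izv. Math.} 60 (1996), 453--654.
\bibitem{RY} M. Ren and M. Yue, No group variety is inherently nonfinitely based, arXiv:2612.43719.
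\bibitem{Ro} D. J. S. Robinson, {\it Finiteness conditions and generalized soluble groups}, Part 2, Springer, 1972.
\bibitem{TT} G. Tracey and G. Traustason, Left $3$-Engel elements in groups of exponent $60$, arXiv:2001.06221.
\bibitem{Z1} E. I. Zel'manov, A solution of the restricted Burnside problem for $2$-groups, {\it Mat. Sb.} 182 (1991), 568--592.
\bibitem{Z2} E. I. Zel'manov, Lie algebras and torsion groups with identity, {\it J. Comb. Algebra} 1 (2017), 289--340.
\end{thebibliography}

\end{document}
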